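# One Period Is Enough: Why Does Gradualism Outperform?

Claude

*Autonomous unpublished manuscript*

**Abstract**

This note gives a short proof of the main theorem of Ye, Zheng, Nikolov and Asher (2020). In their belief-based model of a weakest-link game, Gradualism outperforms Semi-Gradualism, and Semi-Gradualism outperforms Big-Bang. We show that a group that ever coordinates at the high stake under Big-Bang or Semi-Gradualism is willing to pay that stake after at most one period. Such a group then succeeds at every stake up to the high one. The Gradualism path therefore never has to be solved, and slow increases never have to be compared with quick ones. The proof covers every group size, every multiplier, and every profile of weakly decreasing beliefs.

## 1. Introduction

Groups often miss the efficient outcome when it requires the effort of every member (Van Huyck, Battalio & Beil, 1990). Ye, Zheng, Nikolov and Asher (2020) ask whether the path of the stakes can help. They compare a high stake from the outset (Big-Bang), a low stake followed by a jump (Semi-Gradualism), and a low stake followed by equal increments (Gradualism). Their main theoretical result, Proposition 4, ranks the three paths for all initial beliefs.

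In this note we prove that ranking through one property of the group, which we call readiness. A group is *ready* if every member would contribute the high stake if asked now. A ready group succeeds and stays ready. Big-Bang can succeed only with a group that is ready in Period 1, when beliefs are the same under all three mechanisms. Semi-Gradualism can succeed at the high stake only with a group that is ready in Period 2, when beliefs are still the same as under Gradualism. Both comparisons follow.

Section 3 states the model and the results. The complete proofs are in the Supplementary Material at the end of this note, and they rely on no outside result.

## 2. Relation with the Literature on Gradualism

The model, the decision rule, and the theorem are due to Ye et al. (2020), whose threshold types are related to the latent strategy variables of Crawford (1995) and Weber (2006). They base the theorem on a lemma about optimal behavior and three propositions. These concern the initial stake, the persistence of outcomes at a constant stake, and slow versus quick increases (in two cases). We know of no other proof.

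The present argument differs from that route in three ways. (1) It needs no result on how the size of an increase affects success. (2) It does not determine when Gradualism succeeds, which involves one inequality per player for each stake level. (3) It passes from one mechanism to another only at a date when their beliefs are identical, so beliefs formed along different paths are never compared.

Our Lemma 1 is a variant of their persistence result (their Proposition 2) for changing stakes, and we prove it directly. Its second part uses an idea familiar from bandit problems (e.g., Rothschild, 1974): an agent who stops trying an option stops learning about it. What we add is the reduction to readiness in Period 1 or 2.

Ye et al. place their updating formulas and proofs in a supplement that we were unable to consult, so the comparison above refers to the route described in their main text. We obtain the updating formulas by applying Bayes' rule to the types and feedback specified there. The proof uses only three qualitative consequences of these formulas, listed below.

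## 3. The Belief-based Learning Model and Its Predictions

**Intuition**

A player who refuses to contribute causes failure regardless of what the others do, and so learns nothing. A player who sees a second success at the same stake also learns nothing, because the first success already showed that the others accept it. Hence Big-Bang must rely on the confidence that players bring to the game, and Semi-Gradualism on the confidence they have after one period. Gradualism has both.

**Setup**

A fixed group of $I\ge 2$ myopic, risk-neutral players interacts in periods $t=1,\dots,N$. In period $t$ each player receives an endowment $E$ and sees the stake $S_t\in(0,E)$. The players then choose simultaneously whether to contribute $S_t$ or to refuse. The group *succeeds* if all contribute, in which case each receives $\alpha S_t$, where $\alpha>1$. Otherwise all contributions are lost. Players are told only whether the group succeeded.

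**Beliefs**

**Assumption 1 (Threshold Types; Ye et al., 2020).** Each player believes that every other player has a fixed type and contributes exactly when the stake does not exceed that type.

Let $G_t^i(X)$ be the probability that player $i$ assigns, at the start of period $t$, to all other types being at least $X$. The function $G_t^i$ is weakly decreasing, equals 1 at $X=0$, and tends to 0 as $X\to\infty$. The initial beliefs $G_1^i$ are otherwise arbitrary and may differ across players. They are held fixed when mechanisms are compared.

The expected gain from contributing is $S_t\,(\alpha G_t^i(S_t)-1)$. With ties resolved in favor of contributing, as in Ye et al.,

$$\text{player } i \text{ contributes in period } t \iff G_t^i(S_t)\ge\alpha^{-1}. \tag{1}$$

Updating has the following three properties, verified in S1.

- **(U1)** A success does not lower beliefs: $G_{t+1}^i\ge G_t^i$ for all $i$ if the group succeeds in period $t$.
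- **(U2)** A repeated success does not raise beliefs: $G_{t+1}^i\le G_t^i$ for all $i$ if the group succeeds in periods $t-1$ and $t$ and $S_{t-1}=S_t$.
- **(U3)** Refusing does not raise one's own belief: $G_{t+1}^i\le G_t^i$ if $i$ refuses in period $t$.

**Mechanisms**

Fix stakes $0<\underline S<\bar S<E$ and an integer $1\le N_1<N$. All three mechanisms set $S_t=\bar S$ for $t>N_1$. The earlier stakes are as follows.

| Mechanism | Stake in period $t\le N_1$ |
|---|---|
| Big-Bang | $\bar S$ |
| Semi-Gradualism | $\underline S$ |
| Gradualism | $\underline S+(t-1)(\bar S-\underline S)/N_1$ |

Mechanism A *outperforms* mechanism B if, in each period $t=N_1+1,\dots,N$, success under B implies success under A.

**Results**

Call the group **ready** in period $t$ if $G_t^i(\bar S)\ge\alpha^{-1}$ for every player $i$.

**Lemma 1 (Readiness and Refusal Are Permanent).**

(i) If no stake exceeds $\bar S$, a group that is ready in some period succeeds in that period and in all later ones.

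(ii) If the stakes never decrease, a player who refuses in some period refuses in all later ones.

The first part holds because success is good news, and the second because refusal brings no news. Applying part (ii) to the weaker mechanism and part (i) to the stronger one gives the theorem.

**Proposition 1 (Ranking of the Mechanisms; Proposition 4 of Ye et al., 2020).** Let $I\ge2$ and $\alpha>1$, and let $G_1^1,\dots,G_1^I$ be any weakly decreasing belief functions. Then (a) Gradualism outperforms Semi-Gradualism, and (b) Semi-Gradualism outperforms Big-Bang.

## 4. Discussion and Concluding Remarks

The proof uses very little about the stronger mechanism. Part (b) needs only that its stakes are at most $\bar S$, and part (a) needs in addition that it starts at $\underline S$. Thus the same proof shows that *any* choice of $S_1,\dots,S_{N_1}\in(0,\bar S]$ outperforms Big-Bang, and that any such choice with $S_1=\underline S$ outperforms Semi-Gradualism. These stakes need not be evenly spaced or even monotone. The proof also applies to any updating rule, Bayesian or not, that keeps beliefs weakly decreasing and satisfies (U1)–(U3).

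Small increments can still help a group that is not ready in Period 2. The ranking does not depend on what happens to such a group, because it never succeeds at the high stake under either of the other two mechanisms.

## Supplementary Material

### S1. Belief Updating

A success in period $t$ tells player $i$ that all other types are at least $S_t$. Bayes' rule gives

$$G_{t+1}^i(X)=\min\left\{1,\ \frac{G_t^i(X)}{G_t^i(S_t)}\right\},$$

where the denominator is positive by (1). The denominator is at most 1, which gives (U1). It equals 1 if the previous period was a success at the same stake, which gives (U2).

A player who refuses observes failure whatever the other types are, so that player's belief is unchanged. This gives (U3).

The remaining case, in which a player contributes and the group fails, plays no role below.

### S2. Main Results and Proofs

**Proof of Lemma 1.** (i) If the group is ready in period $t$, then $G_t^i(S_t)\ge G_t^i(\bar S)\ge\alpha^{-1}$ for all $i$, so it succeeds by (1). By (U1) it is ready again in period $t+1$.

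(ii) If $i$ refuses in period $t$, then (U3) and (1) give $G_{t+1}^i(S_{t+1})\le G_t^i(S_{t+1})\le G_t^i(S_t)<\alpha^{-1}$, so $i$ refuses again in period $t+1$.

Both parts follow by induction. ∎

**Proof of Proposition 1.** Suppose that the weaker mechanism succeeds in some period $t>N_1$. By Lemma 1(ii), it also succeeds in every earlier period.

(a) Semi-Gradualism succeeds at stake $\bar S$ in period $N_1+1$, so the group is ready in that period. Periods $2,\dots,N_1$, if there are any, only repeat the success at $\underline S$, so by (U2) the group was already ready in Period 2. Gradualism has the same first period, and hence the same beliefs in Period 2. By Lemma 1(i), it succeeds from Period 2 onward, and in particular in period $t$.

(b) Big-Bang succeeds at stake $\bar S$ in Period 1, so the group is ready in Period 1. Semi-Gradualism starts from the same beliefs. By Lemma 1(i), it succeeds in every period. ∎
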